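\documentclass[a4paper,12pt]{amsart}
\usepackage{times}
\usepackage{amssymb,url}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\cong}{\simeq}

\begin{document}
\title[Chern numbers of Mori fibre spaces]{Chern numbers of three-dimensional Mori fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Schreieder and Tasin that the Chern numbers take only finitely many values on the smooth three-dimensional K\"ahler Mori fibre spaces of a given homeomorphism type.
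The main step is one Chern character computation, which replaces both algebraic approximation and the geometry of the discriminant curve.
\end{abstract}

\maketitle

\section{Introduction}

Two complex structures on the same manifold may have different Chern numbers.
Motivated by a problem of Hirzebruch, Kotschick \cite{Kot} asked whether only finitely many values can occur among the projective structures on a fixed smooth manifold.
The answer is negative from complex dimension four on \cite{ST16}, and LeBrun \cite{LeB} showed that finiteness already fails for threefolds if non-K\"ahler structures are allowed.

For a K\"ahler threefold, the Betti numbers determine $c_3$ and bound $c_1c_2$, so the question concerns $c_1^3$.
Cascini and Tasin \cite{CT} approached it through the minimal model program, which for uniruled threefolds ends with a Mori fibre space.
The purpose of this paper is to give a simpler proof of the main theorem of \cite{ST20}, which settles the question for smooth Mori fibre spaces.

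\begin{theorem}[{\cite[Theorem 1]{ST20}}]\label{thm:MFS}
Let $X_0,X_1,\dots$ be pairwise homeomorphic smooth K\"ahler threefolds, each of which is a Mori fibre space.
Then the numbers $c_1^3(X_i)$ are bounded.
\end{theorem}

The essential case is that of conic bundles.
For these Schreieder and Tasin obtain a sharper statement, which we recover as well.

\begin{theorem}[{\cite[Theorem 2]{ST20}}]\label{thm:surfaces}
Let $X_0,X_1,\dots$ be smooth K\"ahler threefolds, each of which is a conic bundle of relative Picard number one over a smooth K\"ahler surface.
Suppose that their integral cohomology rings modulo torsion are isomorphic as graded rings, compatibly with the first Pontryagin classes.
Then the numbers $c_1^3(X_i)$ are bounded.
\end{theorem}

The original proof of Theorem \ref{thm:surfaces} first deforms a conic bundle $f\colon X\to S$ to a projective one, by a theorem of Lin \cite{Lin}.
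It then uses the formulas which relate the discriminant curve $D$ to $f_*K_X^2$ and to the Betti numbers of $X$, computes $f_*p_1(X)$ on very ample curves, and bounds $K_S^2$, $K_SD$ and $D^2$ separately.
To deduce Theorem \ref{thm:MFS}, it invokes the boundedness of Fano threefolds and \cite[Proposition 26]{ST19}.

We use none of these results.
Instead of estimating $c_1^3$, we compare two Mori fibre spaces directly.
To a Mori fibre space $f\colon X\to B$ we attach the affine subspace
$$
A_f:=c_1(X)+f^*H^2(B,\Q)\subset H^2(X,\Q).
$$
A given integral cohomology ring leaves only finitely many possibilities for $A_f$ (Lemma \ref{lem:finite}), and so both theorems reduce to the following.

\begin{theorem}\label{thm:compare}
Let $f\colon X\to B$ and $f'\colon X'\to B'$ be Mori fibre spaces, where $X$ and $X'$ are smooth K\"ahler threefolds, $\dim B=\dim B'$ and $\chi(\OO_X)=\chi(\OO_{X'})$.
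Suppose that some isomorphism of graded rings $H^*(X,\Q)\cong H^*(X',\Q)$ respects the orientation classes and the first Pontryagin classes and maps $A_f$ onto $A_{f'}$.
Then $c_1^3(X)=c_1^3(X')$.
\end{theorem}

Over a surface, the idea is to replace $c_1^3$ by the Milnor number $s_3=6\ch_3(T_X)$.
The Chern character is additive and a surface has no $\ch_3$, so the canonical class of the base drops out of the computation.
The result is a polynomial in two classes which can be read off from $A_f$ and $p_1(X)$.

We keep two ideas of Schreieder and Tasin.
One is that $f^*H^2(B,\Q)$ is cut out by a linear factor of the cubic form \cite{ST19,ST20}.
The other, which we use over curves, is to read the Riemann--Roch formula as an equation for $c_1$, cf.\ \cite[Proposition 9]{ST20}.
The closest later work is that of Hao, Su and Yang \cite{HSY} on the diffeomorphism types of simply connected projective Mori fibre spaces with torsion free homology.
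They too work with the relative canonical class, and in their setting they obtain identities equivalent to those of Lemma \ref{lem:conic}.
Their derivation rests on the discriminant formulas and on \cite[Lemma 6]{ST20}.
Our contribution is the direct derivation, valid without projectivity, and the resulting short proof of boundedness.
We do not discuss the further result \cite[Theorem 3]{ST20} on threefolds which contract to a Mori fibre space.

\subsection{Conventions}
Manifolds are compact and connected.
We write $H^*_{tf}(X,\Z)$ for integral cohomology modulo torsion.
Characteristic classes are taken in rational cohomology, and the complex orientation identifies classes of top degree with numbers.

A Mori fibre space is a surjective morphism $f\colon X\to B$ with connected fibres onto a normal K\"ahler variety of smaller dimension, such that $-K_X$ is $f$-ample and the relative Picard number is one.
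As usual, the last condition means that $\Pic(X)/f^*\Pic(B)$ has rank one or, equivalently, that the curves contracted by $f$ are numerically proportional.
A conic bundle over a smooth surface $S$ is a divisor $X\subset \PP(V)$ which cuts out a conic in every fibre, where $\PP(V)$ is the bundle of lines in a holomorphic vector bundle $V$ of rank three on $S$.

For a smooth complex threefold $X$ we have
$$
p_1=2\ch_2(T_X)=c_1^2-2c_2,\qquad s_3=6\ch_3(T_X)=c_1^3-3c_1c_2+3c_3 .
$$
Since $c_3$ is the Euler number $e(X)$ and $c_1c_2=24\chi(\OO_X)$ by Riemann--Roch,
\begin{align}
c_1^3-p_1c_1&=48\chi(\OO_X), \label{eq:RR}\\
c_1^3-s_3&=72\chi(\OO_X)-3e(X). \label{eq:Milnor}
\end{align}

\section{The first Chern class modulo the base}

We begin with two standard facts, which also underlie the proof in \cite{ST20}.

\begin{lemma}\label{lem:standard}
Let $f\colon X\to B$ be a Mori fibre space, where $X$ is a smooth K\"ahler threefold. Then
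\begin{enumerate}[(i)]
\item $B$ is smooth, and $f$ is a conic bundle if $\dim B=2$;
\item $H^2(X,\Q)=f^*H^2(B,\Q)\oplus \Q\, c_1(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only the case $\dim B=2$ of (i) needs comment.
The fibres are then one-dimensional, because a divisor mapped to a point would have degree zero on a general fibre and negative degree on some contracted curve.
For a morphism from a smooth analytic threefold to a normal surface, with connected one-dimensional fibres and relatively ample $-K_X$, statement (i) is the theorem of Mori and Cutkosky, see \cite[Theorem 3.5]{Mori} and \cite[Corollary 2.4.2]{MP}.

The sum in (ii) is direct, as $c_1(X)$ is non-zero on a general fibre.
It contains the classes of all line bundles, hence all rational $(1,1)$-classes.
Relative Kodaira vanishing (see \cite{Nak} for the analytic case) gives $R^jf_*\OO_X=0$ for $j>0$, and so $H^{0,2}(X)=f^*H^{0,2}(B)$.
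Let $\alpha\in H^2(X,\Q)$.
If $\dim B\leq 1$, then $\alpha$ is of type $(1,1)$.
If $\dim B=2$, then $f_*(c_1(X)f^*\beta)=2\beta$ for every class $\beta$ on $B$.
Thus the rational class $\alpha-\frac12f^*f_*(c_1(X)\alpha)$ has no $(0,2)$-part and is of type $(1,1)$.
In either case $\alpha$ lies in the sum.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $f_i\colon X_i\to B_i$, $i\geq 0$, be Mori fibre spaces, where the $X_i$ are smooth K\"ahler threefolds, and suppose that each graded ring $H^*_{tf}(X_i,\Z)$ is identified with $H^*_{tf}(X_0,\Z)$.
Then only finitely many affine subspaces of $H^2(X_0,\Q)$ occur among the $A_{f_i}$.
\end{lemma}

\begin{proof}
The cubic form $\alpha\mapsto\alpha^3$ on $H^2(X_0,\Q)$ is not zero, since its real extension is positive on K\"ahler classes.
It vanishes on $f_i^*H^2(B_i,\Q)$, which is a hyperplane by Lemma \ref{lem:standard}.
A non-zero cubic form vanishes on at most three hyperplanes, so it suffices to consider those $i$ for which $f_i^*H^2(B_i,\Q)$ is a fixed hyperplane $U$.

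Choose an integral class $y$ which generates the image of $H^2_{tf}(X_0,\Z)$ in $H^2(X_0,\Q)/U\cong\Q$.
Then $A_{f_i}=m_iy+U$ with $m_i\in\Z$.
Let $F_i$ be a general fibre of $f_i$, and put
$$
\ell_i:=[F_i],\qquad \ell_i:=c_1(X_i)[F_i],\qquad \ell_i:=c_2(X_i)
$$
for $\dim B_i=2,1,0$, respectively.
This is an integral class of degree four with $\ell_i\cdot U=0$.
The number $c_1(X_i)\ell_i$ is $2$ in the first case.
In the second it is the degree of a del Pezzo surface, which lies between $1$ and $9$.
In the third it is $24\chi(\OO_{X_i})=24$.
Since $c_1(X_i)\ell_i=m_i\,(y\ell_i)$ and $y\ell_i\in\Z$, we get $|m_i|\leq 24$.
\end{proof}

\section{Mori fibre spaces over surfaces}

The following computation needs neither a K\"ahler metric nor an assumption on the Picard number.

\begin{lemma}\label{lem:conic}
Let $f\colon X\to S$ be a conic bundle over a smooth surface, with $X$ smooth.
Put $U:=f^*H^2(S,\Q)$ and $h:=c_1(X)-f^*c_1(S)$.
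Then there is a class $a\in U$ such that, for all $u\in U$,
\begin{align}
hau&=-2h^2u, \label{eq:a}\\
p_1(X)u&=3h^2u, \label{eq:p1}\\
s_3(X)&=h^3+3h^2a. \label{eq:s3}
\end{align}
\end{lemma}

\begin{proof}
Write $X\subset P:=\PP(V)$, with projection $\pi\colon P\to S$.
The line bundle $\omega_{P/S}^{-1}(-X)$ has degree $3-2=1$ on the fibres of $\pi$.
After tensoring $V$ with a line bundle, we may therefore assume that it is $\OO_P(1)$.
By adjunction its first Chern class restricts to $h$ on $X$, and we call it $h$ as well.
Let $a$ and $b$ denote the pullbacks of $c_1(V)$ and $c_2(V)$, to $P$ or to $X$.
We likewise regard $u$ as a class on $P$ pulled back from $S$.
As $S$ is a surface, $a^3=a^2u=bu=0$.

The Euler sequence
$$
0\longrightarrow \OO_P\longrightarrow \pi^*V\otimes\OO_P(1)\longrightarrow T_{P/S}\longrightarrow 0
$$
shows that $c_1(T_{P/S})=3h+a$ and that the middle term has vanishing $c_3$.
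Hence, on $P$,
\begin{equation}\label{eq:P}
[X]=2h+a\qquad\text{and}\qquad h^3+h^2a+hb=0 .
\end{equation}
This gives \eqref{eq:a}, because
$$
\int_X h(2h+a)u=\int_P h(2h+a)^2u=4\int_P(h^3+h^2a)u=-4\int_P hbu=0 .
$$

By the Euler sequence and the normal bundle sequence of $X\subset P$,
$$
\ch(T_X)=f^*\ch(T_S)+e^h\Bigl(3+a+\tfrac12(a^2-2b)\Bigr)-1-e^{2h+a}.
$$
We take twice the part of degree four and multiply by $u$, which kills the terms pulled back from $S$:
$$
p_1(X)u=\bigl(3h^2+2ha-(2h+a)^2\bigr)u=-h^2u-2hau .
$$
Together with \eqref{eq:a}, this is \eqref{eq:p1}.
Six times the part of degree six is
\begin{align*}
s_3(X)&=3h^3+3h^2a+3h(a^2-2b)-(2h+a)^3\\
&=-5h^3-9h^2a-3ha^2-6hb .
\end{align*}
Substituting $ha^2=-2h^2a$ from \eqref{eq:a} and $hb=-h^3-h^2a$ from \eqref{eq:P}, we obtain \eqref{eq:s3}.
\end{proof}

\begin{remark}
Although we do not need it, the class $a$ has a geometric meaning.
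The equation of $X$ is a section of $S^2V^\vee\otimes\det V$, so its determinant is a section of $\det V$.
Thus $a$ is the pullback of the class of the discriminant $D$, and \eqref{eq:s3} reads $s_3(X)=-K_{X/S}^3-3D^2$; compare \cite[Section 3.2]{HSY}.
\end{remark}

\section{Proofs of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:compare}]
We identify the two cohomology rings and write $p_1$ for the common Pontryagin class.
The equality $A_f=A_{f'}$ says that
$$
U:=f^*H^2(B,\Q)=f'^*H^2(B',\Q)\qquad\text{and}\qquad c_1(X')-c_1(X)\in U .
$$
If $B$ is a point, then $U=0$ and we are done.

Let $B$ be a curve and let $F$ be a general fibre of $f$.
Then $c_1(X')=c_1(X)+t[F]$ for some $t\in\Q$, and $[F]^2=0$.
Subtracting \eqref{eq:RR} for $X$ from \eqref{eq:RR} for $X'$, we find
$$
0=t\bigl(3c_1^2(X)-p_1\bigr)[F]=2t\bigl(c_1^2(F)+c_2(F)\bigr)=24t .
$$
Here we used that $F$ has trivial normal bundle, and Noether's formula with $\chi(\OO_F)=1$.
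Hence $c_1(X')=c_1(X)$.

Finally, let $B$ be a surface.
By Lemma \ref{lem:standard}, both $f$ and $f'$ are conic bundles.
Let $h,a$ and $h',a'$ be the classes given by Lemma \ref{lem:conic}.
The pairing $(v,u)\mapsto hvu$ on $U$ is non-degenerate by Poincar\'e duality on $B$, because
$$
\int_X h\,f^*\beta\, f^*\gamma=2\int_B\beta\gamma\qquad\text{for }\beta,\gamma\in H^2(B,\Q).
$$
The class $w:=h'-h$ lies in $U$.
For every $u\in U$ we have $w^2u=0$, and \eqref{eq:p1} for $X$ and $X'$ gives
$$
0=(h'^2-h^2)u=2hwu .
$$
Therefore $h'=h$.
Now \eqref{eq:a} gives $h(a'-a)u=0$ for every $u\in U$, so $a'=a$.
By \eqref{eq:s3}, $s_3(X')=s_3(X)$.
The Betti numbers of $X$ and $X'$ agree, so $e(X')=e(X)$, and \eqref{eq:Milnor} yields $c_1^3(X')=c_1^3(X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:MFS} and \ref{thm:surfaces}]
In both theorems we have Mori fibre spaces $f_i\colon X_i\to B_i$ and isomorphisms of graded rings $H^*_{tf}(X_i,\Z)\cong H^*_{tf}(X_0,\Z)$ which respect $p_1$.
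In Theorem \ref{thm:surfaces} this is assumed.
In Theorem \ref{thm:MFS} it follows from Novikov's theorem \cite{Nov} that homeomorphisms of smooth manifolds preserve rational Pontryagin classes.

Fix such isomorphisms, and attach to each index $i$ the following data: the orientation class of $X_i$ in $H^6(X_0,\Z)$, the dimension of $B_i$, the integer $\chi(\OO_{X_i})$ and the affine subspace $A_{f_i}$.
There are two possibilities for the first and three for the second.
The third is bounded in absolute value by $\sum_j b_j(X_0)$, by the Hodge decomposition.
The fourth takes finitely many values by Lemma \ref{lem:finite}.
By Theorem \ref{thm:compare} these data determine $c_1^3(X_i)$, which therefore takes only finitely many values.
\end{proof}

\end{document}
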